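\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Ham}{{\rm Ham}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}

\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{pred}{Proposition}

\title{A non-injectivity theorem for the differentiable
cohomology of Hamiltonian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every differentiable cohomology class of a group of diffeomorphisms
defines a characteristic class of flat bundles. We show that, for
the Hamiltonian group of a closed symplectic manifold, a non-zero
differentiable class can vanish on all flat bundles. This never
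happens in degrees at most two. It happens in degree three for
$T^2\times S^2\times S^2$, and there are examples in every odd
degree from three on.
\end{abstract}

\section{Introduction}

Let $G$ be a Lie group, possibly of infinite dimension, and let
$G^{\de}$ be the same group with the discrete topology. Forgetting
the smoothness of group cochains gives the map
\begin{equation}
\label{kappa}
\kappa^k : H^k_d(G)\to H^k(BG^{\de};\R)
\end{equation}
from the differentiable cohomology of $G$ to the space of
characteristic classes of flat $G$-bundles. The question whether
maps of this kind are injective goes back to the work of R.~Bott
and A.~Haefliger on foliations; see \cite{BH}, \cite{Hae} and the
survey \cite{Sta}.

For a connected semisimple Lie group with finite center the answer
is positive, by A.~Borel's theorem on cocompact lattices \cite{Bor}.
For groups of diffeomorphisms there are many non-vanishing results,
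beginning with those of W.~Thurston \cite{Thu} and S.~Morita
\cite{Mor} for the circle. We refer to \cite{Nos}, \cite{vE} for
recent work on the cohomology of such groups. To our knowledge, no
failure of injectivity was known for a group of one of the four
classical types (general, volume preserving, symplectic, contact)
on a closed manifold.

In this paper we answer the question in the negative for the
symplectic type. From now on $(M,\om)$ is a closed connected
symplectic manifold of dimension $2n$, and $G=\Ham(M,\om)$ is its
group of Hamiltonian diffeomorphisms.

The classes we use come from the classifying space $BG$. There is
a natural map $e$, recalled in Section 2, such that the composition
\begin{equation}
\label{fact}
H^k(BG;\R)\stackrel{e}{\longrightarrow} H^k_d(G)
\stackrel{\kappa}{\longrightarrow} H^k(BG^{\de};\R)
\end{equation}
is the pullback along $BG^{\de}\to BG$. A $\Q$-linear map
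$\ell:\R\to\R$ acts on real cohomology through the coefficients,
and we denote this action by $\ell_*$.

\begin{pred}
\label{rational}
If $c\in H^k(BG;\R)$ vanishes on $BG^{\de}$, then $e(\ell_*c)$ lies
in the kernel of $\kappa$ for every $\Q$-linear map $\ell$.
\end{pred}
{\bf Proof.} The operator $\ell_*$ commutes with pullbacks. Hence
$\ell_*c$ vanishes on $BG^{\de}$, and we apply (\ref{fact}). $\Box$

\medskip

A discontinuous $\ell$ does not preserve smooth cochains, so there
is no reason for $e(\ell_*c)$ to be zero. We show that it is
non-zero for a suitable class $c$ of degree three. The simplest
example is
$$
M=T^2\times S^2\times S^2\,,
$$
where the spheres have areas $\al_1$, $\al_2$ with
$\al_1^2/\al_2^2$ irrational. We also show that the kernel of
$\kappa^3$ can have arbitrarily large dimension, that there are
examples in all odd degrees $k\ge 3$, and that $\kappa^k$ is always
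injective for $k\le 2$.

The use of two central extensions with incommensurable periods is
borrowed from the classical examples of non-integrable Lie algebras
\cite{DL}, \cite{EK}; see \cite{Neeb} for the general theory of
periods. Here the two extensions live on two loop groups inside
$G$. The theorem of B.~Janssens and C.~Vizman \cite{JV} on central
extensions of the Hamiltonian Lie algebra forces their periods to
have a fixed ratio.

The paper is arranged as follows. Section 2 contains notation and
the results we quote. In Section 3 we construct classes which
vanish on flat bundles. In Section 4 we evaluate them on spheres
coming from loop groups, and we find a constraint on the kernel of
$e$. The main result (Theorem \ref{main}) is stated and proved in
Section 5. In the last section we discuss the flux conjecture and
the cases that remain open.

\section{Preliminaries}

The Hamiltonian vector field of a function $F$ is defined by
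$\iota_{X_F}\om=dF$. The group $G$ is a metrizable Lie group
modeled on a nuclear Fr\'echet space (\cite[Section 43]{KM},
\cite{Ono}). Its Lie algebra $\g$ consists of the fields $X_F$.
The manifolds $G^p$ are smoothly paracompact, so the de Rham
theorem holds for them \cite[Sections 16 and 34]{KM}. We write
$L_g$ for left translation, and $\psi^L$ for the left invariant form
on $G$ with value $\psi$ at the unit.

By definition, $H^{\bullet}_d(G)$ is the cohomology of the complex
$C^{\infty}(G^{\bullet},\R)$ with the usual group coboundary $\de$.
This complex is the row $q=0$ of the double complex $\Om^q(G^p)$
with total differential $\de+(-1)^pd$. The total cohomology is
$H^{\bullet}(BG;\R)$ \cite{Bott}, \cite{BSS}, and the map $e$ is
induced by the projection onto the row $q=0$. For $G^{\de}$ this is
the only row, which gives (\ref{fact}).

A smooth map $s:S^2\to G$ determines, by clutching, a bundle over
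$S^3$ and thus a class $[s]\in H_3(BG;\Z)$. If $c\in H^3(BG;\R)$ is
represented by a total cocycle with component $\sigma\in\Om^2(G)$,
then, with the appropriate orientation of $S^3$,
\begin{equation}
\label{susp}
c([s])=\int_{S^2}s^*\sigma\,.
\end{equation}

We need the following two theorems.

\begin{pred}[A. Banyaga, \cite{Ban}]
\label{perfect}
The group $G$ and its universal cover $\widetilde G$ are perfect.
\end{pred}

For a closed $1$-form $a$ on $M$, the formula
\begin{equation}
\label{Roger}
\psi_a(X_F,X_H)=\int_M F\,a(X_H)\,\frac{\om^n}{n!}
\end{equation}
defines a $2$-cocycle of $\g$, introduced by C.~Roger \cite{Rog}.
It is well defined because
\begin{equation}
\label{mean}
\int_M a(X_H)\,\om^n=0\,.
\end{equation}

\begin{pred}[B. Janssens and C. Vizman, \cite{JV}]
\label{JV}
Every continuous real $2$-cocycle of $\g$ is the sum of a cocycle
$\psi_a$ and the coboundary of a continuous linear functional.
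\end{pred}

The next lemma is the first step of the van Est argument.

\begin{lem}
\label{gamma}
Let $\tau\in\Om^1(G\times G)$, and let $\tau_g\in\Om^1(G)$ be its
restriction to $\{g\}\times G$. If $\de\tau=0$, then there is
$\gamma\in\Om^1(G)$ such that $L_g^*\gamma-\gamma=\tau_g$ for all $g$.
\end{lem}
{\bf Proof.} Restricting $\de\tau=0$ to $\{g\}\times\{h\}\times G$
we get
$$
\tau_{gh}=\tau_h+L_h^*\tau_g\,.
$$
Set $\gamma(gX)=\tau_g(X)$ for $X\in\g=T_1G$. This is a smooth form,
and
$$
(L_g^*\gamma)(hX)=\tau_{gh}(X)=\gamma(hX)+\tau_g(hX)\,.\qquad\Box
$$

\begin{pred}
\label{ker-e}
If $c\in H^3(BG;\R)$ and $e(c)=0$, then there is a closed $1$-form
$a$ on $M$ such that
$$
c([s])=\int_{S^2}s^*\psi_a^L
$$
for every smooth map $s:S^2\to G$. The right hand side depends only
on the cohomology class of $a$.
\end{pred}
{\bf Proof.} Represent $c$ by a total cocycle
$$
(\sigma,\tau,f)\in\Om^2(G)\oplus\Om^1(G^2)\oplus\Om^0(G^3)\,.
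$$
Since $e(c)=0$, we have $f=\de u$ for a smooth function $u$ on
$G^2$. Subtracting the total differential of $u$, we may assume
that $f=0$. The cocycle equations become
$$
d\sigma=0\,,\qquad \de\sigma+d\tau=0\,,\qquad \de\tau=0\,.
$$
The second one gives $d\tau_g=L_g^*\sigma-\sigma$. With $\gamma$
as in Lemma \ref{gamma}, the closed form $\sigma-d\gamma$ is
therefore left invariant. It equals $\psi^L$ for a continuous
$2$-cocycle $\psi$ of $\g$.

Coboundaries give exact forms on $G$. Thus the first statement
follows from Proposition \ref{JV} and Equation (\ref{susp}).
If $a=d\varphi$, integration by parts shows that $\psi_a$ is a
coboundary. This gives the second statement. $\Box$

\section{Bott vanishing revisited}

In this section we apply Bott's vanishing argument \cite{Bott0} to
the symplectic form. For flat symplectic bundles this use of the
transverse form is well known; see, for example, \cite{KoM}.

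Let $p:E\to BG$ be the universal bundle with fiber $M$, and let
$p_*$ be integration over the fiber. The class $[\om]$ has a unique
extension $\Om\in H^2(E;\R)$ satisfying
\begin{equation}
\label{coupling}
p_*\Om^{n+1}=0\,.
\end{equation}
It is called the coupling class; see \cite{KeM}.

Every class $a\in H^1(M;\R)$ also extends to $E$. Indeed, $BG$ is
simply connected, and the only obstruction lies in
$H^2(BG;\R)=\Hom(\pi_1G,\R)$. Its value on a loop in $G$ is the
integral of $a$ over the orbit of a point. This number does not
depend on the point, and its average over $M$ is zero by
(\ref{mean}). The extension is unique because $H^1(BG;\R)=0$, and
we denote it again by $a$. Put
\begin{equation}
\label{c-a}
c_a=p_*(a\,\Om^{n+1})\in H^3(BG;\R)\,.
\end{equation}

\begin{pred}
\label{vanish}
The class $c_a$ vanishes on $BG^{\de}$.
\end{pred}
{\bf Proof.} Let $E^{\de}\to BG^{\de}$ be the pullback of $E$. Its
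real cohomology ring is computed by the group cochains of $G^{\de}$
with values in the de Rham algebra of $M$. The invariant closed form
$\om$ is a cocycle of this complex. It defines a class
$\Om_0\in H^2(E^{\de};\R)$, and $\Om_0^{n+1}=0$ because
$\om^{n+1}=0$.

The difference $\Om-\Om_0$ vanishes on the fiber. The group $G$
acts trivially on $H^1(M;\R)$, so Proposition \ref{perfect} gives
$H^1(BG^{\de};H^1(M;\R))=0$. By the Serre spectral sequence,
$\Om=\Om_0+p^*v$ for some $v\in H^2(BG^{\de};\R)$. Equation
(\ref{coupling}) now reads
$$
0=p_*(\Om_0+p^*v)^{n+1}=(n+1)\Big(\int_M\om^n\Big)\,v\,.
$$
Hence $v=0$, and $\Om^{n+1}$ vanishes on $E^{\de}$. $\Box$

\section{Loop groups, their spheres and their periods}

Let $(N,\om_N)$ be a closed connected symplectic manifold of
dimension $2d\ge2$. Let $\sigma_0$ be the invariant area form of
total area $1$ on $S^2={\mathbb C}P^1$. For positive numbers
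$\al_1,\dots,\al_r$ we set
\begin{equation}
\label{M}
M=N\times(S^2)^r\,,\qquad
\om=\om_N+\al_1\sigma_1+\dots+\al_r\sigma_r\,,
\end{equation}
where $\sigma_i$ is the form $\sigma_0$ on the $i$-th sphere. Thus
$n=d+r$ and $H^1(M;\R)=H^1(N;\R)$. On this space we have the pairing
\begin{equation}
\label{pairing}
(a,b)=\int_N a\,b\,\om_N^{d-1}\,.
\end{equation}

Fix a smooth map $t:N\to S^1=\R/\Z$ and put $b=[dt]$. Define the
vector field $Y$ on $N$ by $\iota_Y\om_N=dt$, and let $\phi_u$ be
its flow. This flow preserves $t$.

Let $K=SU(2)$, and let $\mu$ be the equivariant moment map for the
action of $K$ on $(S^2,\sigma_0)$. For each $i$ we let the loop
group $LK=C^{\infty}(S^1,K)$ act on $M$. A loop $k$ changes only
the point $x\in N$ and the point $z_i$ of the $i$-th sphere:
\begin{equation}
\label{action}
(x,z_i)\mapsto\big(\phi_u(x),\,k(t(x))\,z_i\big)\,,\qquad
u=\al_i\,\big\langle\mu(z_i),(k^{-1}k')(t(x))\big\rangle\,.
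\end{equation}
This is an action because $\phi_u$ preserves $t$, the map $\mu$ is
equivariant, and
$$
(k_1k_2)^{-1}(k_1k_2)'={\rm Ad}_{k_2^{-1}}(k_1^{-1}k_1')+k_2^{-1}k_2'\,.
$$
A loop $\xi$ in the Lie algebra of $K$ acts by the vector field
\begin{equation}
\label{field}
\xi(t)_{S^2}+\al_i\langle\mu(z_i),\xi'(t)\rangle\,Y\,.
\end{equation}
This is the Hamiltonian vector field of the function
$\al_i\langle\mu(z_i),\xi(t)\rangle$. Since $LK$ is connected, we
obtain smooth homomorphisms
$$
R_i:LK\to G\,,\qquad i=1,\dots,r\,.
$$

Fix a smooth map $s:S^2\to LK$ whose adjoint
$S^2\times S^1\to K=S^3$ has degree one, and put
$$
S_i(t)=[R_i\circ s]\in H_3(BG;\Z)\,.
$$

\begin{pred}
\label{line}
If $c\in H^3(BG;\R)$ and $e(c)=0$, then the vector
$$
\big(c(S_1(t)),\dots,c(S_r(t))\big)
$$
is a real multiple of $(\al_1^2,\dots,\al_r^2)$.
\end{pred}
{\bf Proof.} Choose $a$ as in Proposition \ref{ker-e}. We may assume
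that $a$ is pulled back from $N$. Then $a$ vanishes on the first
summand of (\ref{field}), and (\ref{Roger}) gives
$R_i^*\psi_a=\al_i^2\,\chi$, where
$$
\chi(\xi,\eta)=\al_1\cdots\al_r\int_{N\times S^2}
\langle\mu,\xi(t)\rangle\,\langle\mu,\eta'(t)\rangle\,a(Y)\,
\frac{\om_N^d}{d!}\,\sigma_0\,.
$$
The cocycle $\chi$ does not depend on $i$. Therefore
$c(S_i(t))=\al_i^2\int_{S^2}s^*\chi^L$ for all $i$. $\Box$

\begin{pred}
\label{value}
There is a constant $C\neq0$, independent of $i$, $a$ and $t$, such
that
$$
c_a(S_i(t))=C\,\al_i^2\,(a,b)\,.
$$
\end{pred}
{\bf Proof.} Let $E_i\to S^3$ be the bundle with clutching map
$R_i\circ s$. Replacing $u$ by $\lambda u$ in (\ref{action}), with
$0\le\lambda\le1$, we get a family of smooth actions of $LK$ on $M$.
Hence, as a smooth bundle, $E_i$ may be computed at $\lambda=0$.
This gives
$$
E_i={\mathbb P}(V)\times(S^2)^{r-1}\,.
$$
Here $V$ is the pullback to $S^3\times N$ of the rank two complex
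bundle on $S^3\times S^1$ clutched by the adjoint of $s$. In
particular,
$$
c_1(V)=0\,,\qquad c_2(V)=\pm\,w\,b\,,
$$
where $w$ generates $H^3(S^3;\Z)$ and the sign does not depend on $i$.

Let $x_i$ be the first Chern class of ${\cal O}(1)$ on
${\mathbb P}(V)$, and put $x_j=[\sigma_j]$ for $j\neq i$. Then
$$
x_i^2=-c_2(V)\,,\qquad x_i^4=0\,,\qquad x_j^2=0\quad(j\neq i)\,.
$$
The base $S^3$ is $2$-connected, so a class of degree at most two
on $E_i$ is determined by its restriction to the fiber. Thus $a$ is
pulled back from $N$, and
$$
\Om=[\om_N]+\al_1x_1+\dots+\al_rx_r\,.
$$

Expand $a\,\Om^{n+1}$. A monomial with non-zero integral must
contain each $x_j$, $j\neq i$, exactly once, and it must contain
$x_i$ or $x_i^3$. In the first case it also contains
$\om_N^{d+1}=0$. The second case gives
$$
\int_{E_i}a\,\Om^{n+1}=\pm\frac{(n+1)!}{3!\,(d-1)!}\,
\al_1\cdots\al_r\;\al_i^2\,(a,b)\,,
$$
with a sign independent of $i$, $a$ and $t$. $\Box$

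\section{The non-injectivity theorem}

We can now state and prove the main result.

\begin{teo}
\label{main}
Let $G$ be the Hamiltonian group of a closed connected symplectic
manifold $M$.
\begin{enumerate}
\item The map $\kappa^k$ is injective for $k\le2$.
\item Let $M$ be as in (\ref{M}). Let $h$ be the rank of the pairing
(\ref{pairing}), and let $\rho$ be the dimension of the $\Q$-span of
$\al_1^2,\dots,\al_r^2$. Then
$$
\dim\ker\kappa^3\ \ge\ h\,(\rho-1)\,.
$$
In particular, $\kappa^3$ is not injective for
$T^2\times S^2\times S^2$ when $\al_1^2/\al_2^2\notin\Q$.
\item For every odd $k\ge3$ there is a closed K\"ahler manifold $M$
for which $\kappa^k$ is not injective.
\end{enumerate}
\end{teo}

\noindent
{\bf Proof of part 1.} For $k\le1$ there are no non-zero
coboundaries, so there is nothing to prove. Let $f$ be a smooth
$2$-cocycle, and suppose that $f=\de w$ for some function
$w:G\to\R$. We show that $w$ is smooth.

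Apply Lemma \ref{gamma} to $\tau=df$. Each $\tau_g$ is exact, so
$d\gamma=\psi^L$ for a continuous $2$-cocycle $\psi$ of $\g$.

We claim that $\psi(X,X')=0$ whenever $X$ and $X'$ commute. Their
flows define a homomorphism $\R^2\to G$. The pullback of $f$ to
$\R^2\times\R^2$ is symmetric, because it is a coboundary on an
abelian group. The pullback of $\gamma$ at $x\in\R^2$ is the
differential of $f(x,\cdot)$ at $0$. Thus $\psi(X,X')$ is the
antisymmetrized mixed second derivative of a symmetric function at
$(0,0)$, and the claim follows.

By Proposition \ref{JV}, $\psi$ is cohomologous to some $\psi_a$.
Coboundaries vanish on commuting pairs, so $\psi_a$ does too.
Suppose that $[a]\neq0$, and choose an embedded circle on which $a$
has integral $m\ne0$. A neighborhood of this circle is
symplectomorphic to
$$
S^1\times(-\varepsilon,\varepsilon)\times B^{2n-2}
$$
with coordinates $(\theta,y,z)$ and the form
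$d\theta\wedge dy+\om_{std}$. In this neighborhood
$a=m\,d\theta+d\varphi$. Let $H\neq0$ be a compactly supported
function of $y$ and $|z|^2$, and put $F=\partial H/\partial y$. The
functions $F$ and $H$ Poisson commute, so the term $d\varphi$
contributes nothing to (\ref{Roger}). Hence
$$
\psi_a(X_F,X_H)=m\int_M F^2\,\frac{\om^n}{n!}\neq0\,.
$$
This contradiction shows that $\psi$ is a coboundary.

Subtracting a left invariant form from $\gamma$, we may now assume
that $d\gamma=0$. Let $u$ be the primitive of $\gamma$ on
$\widetilde G$ with $u(1)=-f(1,1)$. The identity
$L_g^*\gamma-\gamma=\tau_g$ says that $u(gg')-u(g')-f(g,g')$ does not
depend on $g'$. Since $f(g,1)=f(1,1)$, its value is $u(g)$. In other
words, $f=-\de u$ on $\widetilde G$. Therefore $u+w$ is a
homomorphism $\widetilde G\to\R$. It is zero by Proposition
\ref{perfect}, and so $w$ is smooth.

\medskip\noindent
{\bf Proof of part 2.} Choose integral classes $b_1,\dots,b_h$ and
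real classes $a_1,\dots,a_h$ in $H^1(N;\R)$ with
$(a_l,b_m)=\de_{lm}$. Choose maps $t_m:N\to S^1$ with $[dt_m]=b_m$.
Let $W\subset H^3(BG;\R)$ be the real vector space of classes
$$
c=\sum_{l=1}^h(\ell_l)_*\,c_{a_l}\,,\qquad
\ell_1,\dots,\ell_h\in\Hom_{\Q}(\R,\R)\,.
$$
By Propositions \ref{rational} and \ref{vanish}, $e(W)$ is contained
in $\ker\kappa^3$.

Consider the linear map $W\to\R^{rh}$ given by evaluation on the
classes $S_i(t_m)$. By Proposition \ref{value},
\begin{equation}
\label{values}
c(S_i(t_m))=\ell_m(C\al_i^2)\,.
\end{equation}
Each $\ell_m$ may take arbitrary values on a basis of the $\Q$-span
of the numbers $C\al_i^2$. Hence the image of $W$ has dimension
$h\rho$. By Proposition \ref{line}, the image of $W\cap\ker e$ has
dimension at most $h$. It follows that $\dim e(W)\ge h(\rho-1)$.

\medskip\noindent
{\bf Proof of part 3.} Let $P={\mathbb P}({\cal O}\oplus{\cal O}(2))$
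be the second Hirzebruch surface, with a K\"ahler form invariant
under rotation of the fibers of its ruling. This rotation is a loop
$\eta$ in $\Ham(P)$.

We first recall why $\eta$ has infinite order in the abelian group
$\pi_1(\Map(P,P),{\rm id})$; compare \cite{McD}. The bundle over
$S^2$ clutched by $\eta^m$ is
${\mathbb P}({\cal O}\oplus{\cal O}(2,m))$ over $S^2\times S^2$. Let
$v$ and $v'$ be the generators of $H^2$ of the two spheres, where
$v'$ comes from the base of the $P$-bundle. The real cohomology of
the total space is free over $H^{\bullet}(S^2\times S^2;\R)$ on
$1$ and a class $x$ of degree two satisfying
$$
x^2=\tfrac14(2v+mv')^2=m\,vv'\,.
$$
The restriction $x|_P$ has square zero. Its extensions to the total
space are the classes $x+\lambda v'$, and for $m\neq0$ their squares
$m\,vv'+2\lambda\,xv'$ are all non-zero. Thus the bundle is not
fiber homotopically trivial.

Fix a homomorphism $\nu:\pi_1(\Map(P,P),{\rm id})\to\R$ with
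$\nu(\eta)=1$. By Proposition \ref{perfect}, $\eta$ is a product of
commutators in the universal cover of $\Ham(P)$. Hence there are a
closed oriented surface $\Sigma$ of positive genus and a
homomorphism $\pi_1\Sigma\to\Ham(P)$ such that $\Sigma$ represents
$\eta$ in $H_2(B\Ham(P);\Z)=\pi_1\Ham(P)$.

Now let $k=3+2j$. Let $M_0=T^2\times S^2\times S^2$ with
$\al_1^2/\al_2^2\notin\Q$, and put
$$
M=M_0\times P^j\,,\qquad G_0=\Ham(M_0)\subset G=\Ham(M)\,.
$$
This $M$ has the form (\ref{M}) with $N=T^2\times P^j$. Let $t$ be a
coordinate on $T^2$. By Proposition \ref{value} we can choose
$c=\ell_*c_a\in H^3(BG;\R)$ with
$$
c(S_1(t))=1\,,\qquad c(S_2(t))=0\,.
$$
The homomorphisms $R_i$ take values in $G_0$. So the restriction
$c_0$ of $c$ to $BG_0$ satisfies $e(c_0)\neq0$, by Proposition
\ref{line}.

For $1\le l\le j$, restriction to a slice parallel to the $l$-th
copy of $P$, followed by projection onto this copy, is a continuous
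map $G\to\Map(P,P)$. Together with $\nu$ it defines a class
$$
y_l\in\Hom(\pi_1G,\R)=H^2(BG;\R)\,.
$$
The restriction of $y_l$ to $BG_0\times B\Ham(P)^j$ comes from the
$l$-th factor $B\Ham(P)$, and it takes the value $1$ on $\Sigma$.
The class
$$
c'=c\,y_1\cdots y_j\in H^k(BG;\R)
$$
vanishes on $BG^{\de}$, because $c$ does. It remains to show that
$e(c')\neq0$.

Let $\Gamma=(\pi_1\Sigma)^j$, and pull $c'$ back along
$G_0\times\Gamma\to G$. Choose a cycle in the bar complex of the
discrete group $\Gamma$ representing $[\Sigma^j]$. The shuffle
product with this cycle defines a map of double complexes
$$
\Om^q\big((G_0\times\Gamma)^{p+2j}\big)\to\Om^q(G_0^p)\,.
$$
It induces the slant product with $[\Sigma^j]$, and it commutes
with the projection onto the row $q=0$.

The spaces $BG_0$ and $B\Ham(P)^j$ are simply connected, so the
restriction of $c$ to their product has the form
$c_0\otimes1+1\otimes c_1$. The slant product of $c'$ with
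$[\Sigma^j]$ is therefore $\pm c_0$. If $e(c')$ were zero, then
$e(c_0)$ would be zero as well, which is false. The theorem is
proved. $\Box$

\section{Concluding remarks}

\subsection{The relation to the flux conjecture}

Let $G_1$ be the identity component of the group of all
symplectomorphisms of $M$. A class in
$H^2(BG_1;\R)=\Hom(\pi_1G_1,\R)$ vanishes on $BG_1^{\de}$ exactly
when it extends to a homomorphism on the universal cover of $G_1$.
By \cite{Ban}, this means that it is an additive function of the
flux. By K.~Ono's proof of the flux conjecture \cite{Ono}, the flux
group is discrete in $H^1(M;\R)$. So every additive function on it
is the restriction of a real linear one, and the extension can be
chosen smooth. Thus the flux conjecture rules out our construction
in degree two.

In degree three the role of the flux is played by the homomorphism
$$
\pi_2G\to H_1(M;\R)\,,\qquad s\mapsto\big(a\mapsto c_a([s])\big)\,.
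$$
Proposition \ref{value} shows that its image is not discrete when
$h>0$ and $\rho>1$.

\subsection{What remains open}

Our examples need an irrational symplectic class and a non-zero
first Betti number. Theorem \ref{main} does not decide injectivity
for rational symplectic classes, for manifolds of dimension at most
four, or in even degrees $k\ge4$. We work with smooth cochains, and
we have not shown that our classes stay non-zero when merely
continuous cochains are allowed.

The theorem also does not settle the injectivity problem for the
group of all diffeomorphisms of a closed manifold, or the problem
of Bott and Haefliger for the secondary classes of smooth
foliations.

\end{document}
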